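\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Polynomial convexity of Whitney umbrellas]{An elementary proof of local polynomial convexity of unfolded Whitney umbrellas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Lagrangian surface in $\cx^2$ is locally polynomially convex at an unfolded Whitney umbrella. It consists in extracting one square root in the algebra of uniform limits of polynomials. No genericity is required, and $C^2$ smoothness suffices.
\end{abstract}

\maketitle

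MSC: 32E20, 32E30, 32V40, 53D12.

\medskip

Key words: polynomial convexity, polynomial approximation, Lagrangian surface, Whitney umbrella, uniform algebra.

\section{Introduction}

A smooth Lagrangian surface in $\cx^2$ is totally real, and hence locally polynomially convex. It is natural to ask whether this persists at singular points. By a theorem of A.~Givental \cite{G}, every closed surface has a Lagrangian realization in $\cx^2$ once double points and singularities of one further type are allowed. To describe the latter, write $z=x+iy$, $w=u+iv$ and $\omega=dx\wedge dy+du\wedge dv$. The {\it standard unfolded Whitney umbrella} is the image $\Sigma$ of the map
\[
\pi:\rl^2\to\cx^2,\qquad \pi(t,s)=\Bigl(ts+it^2,\ \tfrac23t^3+is\Bigr).
\]
Since $t=(3u/2)^{1/3}$ and $s=v$, this map is a homeomorphism onto $\Sigma$. A general umbrella is the image of $\Sigma$ under a local diffeomorphism $\phi$ which is {\it symplectic}, that is, preserves $\omega$. If $\phi$ is a diffeomorphism of a neighbourhood $U$ of the origin, we write $\phi(\Sigma)$ for $\phi(\Sigma\cap U)$. For a compact set $K\subset\cx^2$, let $P(K)$ be the closure of the holomorphic polynomials in $C(K)$. We prove the following theorem.

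\begin{theorem}\label{t:main}
Let $\phi$ be a $C^2$ diffeomorphism of a neighbourhood of the origin in $\cx^2$ onto an open subset of $\cx^2$, and assume that $D\phi(0)$ is symplectic. Then $\phi(0)$ has a neighbourhood in $\phi(\Sigma)$ whose closure $K$ is compact and polynomially convex. Moreover, $P(K)=C(K)$.
\end{theorem}

When $\phi$ is the identity or a generic real analytic symplectomorphism, this is the theorem of R.~Shafikov and A.~Sukhov \cite{SS1}. They later treated generic $C^\infty$ symplectomorphisms \cite{SS2}, and O.~Mitrea and R.~Shafikov \cite{MS} removed the genericity assumption. Apart from the lower smoothness, the contribution of the present paper is therefore the proof. In terms of the closed balls $\overline{\mathbb B}(p,\e)$ with centre $p$ and radius $\e$, the result reads as follows.

\begin{cor}\label{c:ball}
Under the hypotheses of Theorem~\ref{t:main}, for all small $\e>0$ the set $X=\phi(\Sigma)\cap\overline{\mathbb B}(\phi(0),\e)$ is compact and polynomially convex, and $P(X)=C(X)$.
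\end{cor}

The idea is that the singularity disappears when a square root is taken. We find a quadratic polynomial whose restriction to the umbrella is the square of a $C^1$ function $\zeta(t,s)$. Together with a suitable linear function $W$ on $\cx^2$, the function $\zeta$ parametrizes a nonsingular totally real disc, so polynomials in $\zeta$ and $W$ approximate all continuous functions. It remains to approximate $\zeta$ itself by polynomials. Runge's theorem does this as soon as we have a polynomial $h$ with $\Re(\zeta h)>0$ away from the singular point, and a linear $h$ is found by completing a square. In Section~\ref{s:geom} we choose linear coordinates. In Section~\ref{s:roots} we state the required properties of $\zeta$ and $h$ and deduce the main results. The two functions are constructed in Section~\ref{s:constr}.

The proofs in \cite{SS1,SS2,MS} follow another route. They place the umbrella in a singular strictly pseudoconvex hypersurface, and control its hull by the characteristic foliation, using the Duval--J\"oricke method, Rossi's local maximum principle and the theory of hulls of rectifiable curves. The phase portrait of the foliation is then determined by Bruno's normal forms, combined with a theorem of Dumortier or of Brunella and Miari. Approximation is deduced afterwards from a theorem of Anderson, Izzo and Wermer. None of these tools is needed here: beyond basic analysis we use only Runge's theorem in one variable. Our linear normalization is, however, a variant of the one in \cite[Section~2]{SS1}, and the weights $1$ and $2$ which we give to $t$ and $s$ already occur in the Newton diagrams of \cite{SS1,MS}.

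The closest precedent for our method is the work of F.~Forstneri\v c and E.~L.~Stout \cite{FS} on hyperbolic complex points (see also \cite{A}). They lift a surface under a two-sheeted branched covering to a pair of totally real discs, and separate the discs by E.~Kallin's lemma, for which see \cite{dP}. Lemma~\ref{l:root} below is a direct form of this device, the two discs being parametrized by $(\pm\zeta,W)$. Algebras generated by squares were also studied by A.~O'Farrell and P.~de~Paepe \cite{OP}, among others. In our case the tangent planes of the two discs share a line, a configuration considered by S.~Gorai \cite{Go}, so that terms of higher order have to be taken into account.

\section{Coordinates near a Whitney umbrella}\label{s:geom}

After a translation we have $\phi(0)=0$. Throughout the paper
\[
r=\sqrt{t^2+s^2},\qquad m=t^2+|s|,
\]
and the symbols $O$ and $o$ refer to $(t,s)\to0$. Note that $m=O(r)$.

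\begin{lemma}\label{l:norm}
There is an invertible complex linear map $\psi$ of $\cx^2$ such that the components $Z,W$ of $\psi\circ\phi\circ\pi$ have the form
\begin{equation}\label{e:ZW}
Z=t^2+t\lambda+E_1,\qquad W=s+t\mu+E_2,
\end{equation}
where, for some $a,b,c,d,e\in\cx$,
\begin{equation}\label{e:err}
\lambda=as+bt^2,\qquad \mu=cs+dt^2,\qquad E_1,E_2=O(m^2),\qquad E_1=es^2+o(rm).
\end{equation}
The imaginary parts $\alpha,\beta,\gamma,\delta$ of $a,b,c,d$ satisfy
\begin{equation}\label{e:sign}
\alpha\ne0,\qquad \alpha\delta-\beta\gamma>0.
\end{equation}
\end{lemma}

\begin{proof}
Regard $p=(x,u)$ and $q=(y,v)$ as real column vectors. Then $D\phi(0)$ sends $p+iq$ to $Sp+Tq$, where $S$ and $T$ are complex $2\times2$ matrices. We have $\omega(\xi,\eta)=\Im(\xi^*\eta)$, the star denoting the conjugate transpose. Since $D\phi(0)$ preserves $\omega$,
\[
\Im(T^*T)=0,\qquad \Im(T^*S)=-I.
\]
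Thus $G=T^*T$ is real and symmetric. It is positive definite, because $q^*Gq=|Tq|^2>0$ for real $q\neq0$. Hence $T$ is invertible, and the matrix $M=T^{-1}S=G^{-1}T^*S$ has negative definite imaginary part $-G^{-1}$. Take $\psi=T^{-1}$. By Taylor's formula,
\[
\psi\circ\phi\,(p+iq)=q+Mp+(\text{quadratic terms in }x,u,y,v)+o(|p|^2+|q|^2).
\]
On $\Sigma$ we have $q=(t^2,s)$ and $p=t\,(s,\frac23t^2)$. This gives \eqref{e:ZW} with
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=M\begin{pmatrix}1&0\\0&2/3\end{pmatrix},
\]
so $\alpha<0$ and $\alpha\delta-\beta\gamma=\frac23\det G^{-1}>0$. On $\Sigma$ all of $x,u,y,v$ are $O(m)$, so $E_j=O(m^2)$ and the Taylor remainder is $o(m^2)=o(rm)$. Finally, $x,u,y$ are also $O(r^2)$, so every quadratic monomial other than $v^2=s^2$ is $O(r^2m)$. This proves \eqref{e:err}.
\end{proof}

\section{Square roots and polynomial convexity}\label{s:roots}

\subsection{The square root.}
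All we need to know about the umbrella is contained in the next statement, which is proved in Section~\ref{s:constr}.

\begin{prop}\label{p:main}
In a neighbourhood of the origin in $\rl^2$ there are complex-valued $C^1$ functions $\zeta$ and $h$ such that
\begin{itemize}
\item[(i)] $\zeta^2$ and $h$ are polynomials in $Z$ and $W$;
\item[(ii)] $\zeta(0)=0$, and the Jacobian determinant $\partial(\zeta,W)/\partial(t,s)$ is nonzero at the origin;
\item[(iii)] $\Re(\zeta h)>0$ except at the origin.
\end{itemize}
\end{prop}

\subsection{Two approximation lemmas.}
Below, $\Delta$ denotes a closed disc in $\rl^2$ centred at the origin, and $\sqrt{\ \cdot\ }$ is the principal branch on $\Omega=\cx\setminus(-\infty,0]$.

\begin{lemma}\label{l:root}
Let $\A$ be a closed subalgebra of $C(\Delta)$ containing the constants, and let $\zeta\in C(\Delta)$. Suppose that $\zeta^2\in\A$, and that some $h\in\A$ satisfies $\Re(\zeta h)>0$ wherever $\zeta\ne0$. Then $\zeta\in\A$.
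\end{lemma}

\begin{proof}
By Runge's theorem, holomorphic functions on $\Omega$ are locally uniform limits of polynomials. So if $f\in\A$ takes its values in $\Omega$, then $\sqrt f$ and $1/f$ belong to $\A$.

Put $g=\zeta h$ and let $\e>0$. At each point either $\Re g>0$ or $g=0$. Hence the function $g^2+\e=\zeta^2h^2+\e\in\A$ takes its values in $\Omega$, and $g_\e=\sqrt{g^2+\e}\in\A$. Since $\Im g_\e^2=\Im g^2$, the values of $g_\e$ and $g$ at any point lie in a common closed quadrant. Therefore
\[
|g_\e-g|^2\le|g_\e-g|\,|g_\e+g|=\e,
\]
and so $g\in\A$. It follows that $\zeta^2h/(g+\e)\in\A$. Now
\[
\Bigl|\zeta-\frac{\zeta^2h}{g+\e}\Bigr|=\frac{\e|\zeta|}{|g+\e|}\le\frac{\e|\zeta|}{\Re g+\e}.
\]
As $\e\downarrow0$, the right side decreases to zero at every point of $\Delta$. By Dini's theorem it does so uniformly, and thus $\zeta\in\A$.
\end{proof}

The second lemma is the classical local approximation theorem for totally real surfaces; see \cite[Cor.~1.6.15]{St}. For completeness we include a proof by the Gaussian kernel of M.~S.~Baouendi and F.~Treves \cite{BT}.

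\begin{lemma}\label{l:tr}
Let $F$ be a $C^1$ map from a neighbourhood of $0\in\rl^2$ to $\cx^2$ with $\det DF(0)\ne0$. If $\Delta$ is small enough, polynomials in the components of $F$ are dense in $C(\Delta)$.
\end{lemma}

\begin{proof}
Write $[\xi]^2=\xi_1^2+\xi_2^2$, and let $\mathcal B$ be the set of complex $2\times2$ matrices $B$ with $\|B-I\|<1/3$ in the operator norm. For $B\in\mathcal B$ and $\eta\in\rl^2$ we have $\Re[B\eta]^2\ge(\frac49-\frac19)|\eta|^2$. The function $\det B\int_{\rl^2}\exp(-[B\eta]^2)\,d\eta$ is thus holomorphic on $\mathcal B$. It equals a constant $C>0$ for real $B$, by a change of variables, and hence for all $B\in\mathcal B$.

Composing $F$ with a complex linear map, we may assume that $DF\in\mathcal B$ on an open disc $V\supset\Delta$. Extend a given $f\in C(\Delta)$ to a continuous function with compact support in $V$, and set
\[
f_n(\tau)=\frac{n^2}{C}\int_V\exp\bigl(-n^2[F(\sigma)-F(\tau)]^2\bigr)f(\sigma)\det DF(\sigma)\,d\sigma,\qquad\tau\in\Delta.
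\]
This is an entire function of $F(\tau)$, hence a uniform limit of polynomials in $F$. Substitute $\sigma=\tau+\eta/n$. Then $n(F(\sigma)-F(\tau))=B_n\eta$, where $B_n\in\mathcal B$ is the mean of $DF$ over the segment $[\tau,\sigma]$. The new integrand is bounded by a constant times $\exp(-|\eta|^2/3)$. It tends to $C^{-1}f(\tau)\exp(-[DF(\tau)\eta]^2)\det DF(\tau)$, uniformly for $\tau\in\Delta$ and bounded $\eta$. Hence $f_n\to f$ uniformly on $\Delta$.
\end{proof}

\subsection{Deduction of the main results.}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take a small disc $\Delta$. The compact set $K=\phi(\pi(\Delta))$ is the closure of a neighbourhood of $\phi(0)$ in $\phi(\Sigma)$. The homeomorphism $\phi\circ\pi:\Delta\to K$ identifies $P(K)$ with the closure $\A$ of the polynomials in $Z,W$ in $C(\Delta)$. By Proposition~\ref{p:main} and Lemma~\ref{l:root}, we have $\zeta\in\A$. Lemma~\ref{l:tr}, applied to $F=(\zeta,W)$, now gives $\A=C(\Delta)$, that is, $P(K)=C(K)$.

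Polynomial convexity follows in the usual way. If $(z_0,w_0)\notin K$, there are $f_1,f_2\in C(K)$ such that $1-(z-z_0)f_1-(w-w_0)f_2=0$ on $K$. Replacing $f_1,f_2$ on the left by close polynomial approximations, we obtain a polynomial which equals $1$ at $(z_0,w_0)$ and has modulus less than $1/2$ on $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ball}]
For small $\e$ the set $X$ is a closed subset of $K$. Continuous functions on $X$ extend to $K$, so $P(X)=C(X)$, and $X$ is polynomially convex as above.
\end{proof}

\section{Construction of the square root}\label{s:constr}

\subsection{The standard umbrella.}
This case is covered by the general argument, but it shows what to look for. If $\phi$ is the identity, then $Z=t^2-its$, $W=s-\frac{2i}3t^3$, and
\[
Z-\tfrac14W^2=\bigl(t-\tfrac i2s\bigr)^2+O(r^3m).
\]
The left side has a square root $\zeta=t-\frac i2s+O(r^2m)$, and with $h=2iW$ we find that $\Re(\zeta h)=s^2+\frac43t^4+o(m^2)$.

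\subsection{An arbitrary umbrella.}
We now prove Proposition~\ref{p:main}, in the notation of Lemma~\ref{l:norm}. Note that $\lambda$ and $\mu$ are $O(m)$.

\medskip

{\it Step 1. The function $\zeta$.} Put
\[
H=Z+\bigl(\tfrac14a^2-e\bigr)W^2,\qquad L=t+\tfrac12\lambda,\qquad \ell=t+\tfrac12as.
\]
Since $W=s+O(rm)$, we have $W^2=s^2+o(rm)$. Also $\lambda^2=a^2s^2+o(rm)$. Therefore \eqref{e:ZW} and \eqref{e:err} give
\[
H=t^2+t\lambda+\tfrac14a^2s^2+o(rm)=L^2+o(rm).
\]
As $\Im a\ne0$, the real linear map $\ell:\rl^2\to\cx$ is invertible. Hence $\ell$ and $L=\ell+O(r^2)$ are comparable to $r$ in modulus. Consequently $H/L^2=1+o(m/r)$, which tends to $1$. Near the origin we can thus define $\zeta=L\sqrt{H/L^2}$, with $\zeta(0)=0$. Then $\zeta^2=H$ and
\begin{equation}\label{e:zeta}
\zeta=t+\tfrac12\lambda+o(m).
\end{equation}

In particular $\zeta=\ell+o(r)$, so $\zeta$ is differentiable at the origin, with gradient $\nabla\ell$. The function $H$ is of class $C^2$ and equals $\ell^2+o(r^2)$, so $\nabla H=2\ell\,\nabla\ell+o(r)$. Off the origin $\zeta$ is of class $C^2$, and
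\[
\nabla\zeta=\frac{\nabla H}{2\zeta}=\frac{2\ell\,\nabla\ell+o(r)}{2\ell+o(r)}\longrightarrow\nabla\ell .
\]
Thus $\zeta$ is of class $C^1$. At the origin $\nabla\zeta=(1,a/2)$ and $\nabla W=(0,1)$, which proves (ii).

\medskip

{\it Step 2. The function $h$.} Define
\[
k=\frac{\beta-2\gamma}{3\alpha}\in\rl,\qquad h=-2i\alpha\,(W+kZ).
\]
Then (i) holds. By \eqref{e:ZW} and \eqref{e:err},
\[
W+kZ=(s+kt^2)+t(\mu+k\lambda)+O(m^2),
\]
and this is $O(m)$. Multiplying by \eqref{e:zeta}, we get
\begin{align*}
\zeta\,(W+kZ)&=t(s+kt^2)+t^2(\mu+k\lambda)+\tfrac12\lambda(s+kt^2)+o(m^2)\\
&=t(s+kt^2)+\tfrac12\lambda(s+3kt^2)+t^2\mu+o(m^2).
\end{align*}
The first term is real. Since $\Re(\zeta h)=2\alpha\Im\bigl(\zeta\,(W+kZ)\bigr)$ and $3k\alpha=\beta-2\gamma$, it follows that
\begin{align*}
\Re(\zeta h)&=(\alpha s+\beta t^2)(\alpha s+\beta t^2-2\gamma t^2)+2\alpha t^2(\gamma s+\delta t^2)+o(m^2)\\
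&=(\alpha s+\beta t^2)^2+2(\alpha\delta-\beta\gamma)\,t^4+o(m^2).
\end{align*}
By \eqref{e:sign}, the main term is a positive definite quadratic form in $(s,t^2)$. It is therefore bounded below by a positive multiple of $m^2$, and (iii) holds near the origin. This completes the proof of Proposition~\ref{p:main}, and with it that of Theorem~\ref{t:main}. \qed

\end{document}
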